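\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ini}{\operatorname{in}}

\title[Lech--Mumford constants of cones]{Lech--Mumford constants of cones over\\ Chow semistable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

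\begin{document}

\begin{abstract}
Let $(X,L)$ be a polarized variety whose embeddings by the powers of $L$ are all Chow semistable, and let $R$ be the local ring at the vertex of the cone over $X$. We compute the optimal constant in Lech's inequality for $R[[T_1,\ldots,T_r]]$, for every $r\ge 1$, in terms of the Hilbert function of $L$. As consequences we determine, in every dimension, which cones over rational homogeneous varieties are semistable in the sense of Mumford, and we show that the Lech--Mumford constant of a local ring can be transcendental.
\end{abstract}

\maketitle

\section{Introduction}

There are two basic ways to measure an ideal $I$ of finite colength in a Noetherian local ring $R$ of dimension $d$, namely its colength $\ell(R/I)$ and its multiplicity $e(I)$. A classical inequality of Lech \cite{Lech} says that $e(I)\le d!\,e(R)\,\ell(R/I)$. In his work on the stability of projective varieties, Mumford \cite{Mumford} introduced the optimal constants
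$$e_0(R):=\sup_I\frac{e(I)}{d!\,\ell(R/I)}\quad\text{ and }\quad e_r(R):=e_0(R[[T_1,\ldots,T_r]]),$$
which he called the flat multiplicities of $R$. The first is now known as the Lech--Mumford constant. The ring $R$ is said to be \emph{semistable} if $e_1(R)=1$, and Mumford proved that only such singularities can occur on an asymptotically Chow semistable variety.

This leads to the problem of computing these numbers, and in particular of deciding which singularities are semistable. Any single ideal gives a lower bound. For instance a semistable singularity has multiplicity at most $(d+1)!$. An exact value, however, requires control of all ideals at once, and few are known beyond dimension two.

Our main result solves this problem, for all $r\ge1$ and in all dimensions, for cones whose base is Chow semistable.

\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:intromain}
Let $L$ be a very ample line bundle on a projective variety $X$ of dimension $n\ge 1$, and suppose that for all $k\ge 1$ the embedding of $X$ by $|L^{\otimes k}|$ is Chow semistable. Set $h(k):=h^0(X,L^{\otimes k})$ and let $R=\bigoplus_k H^0(X,L^{\otimes k})$, localized at the vertex. Then for all $r\ge 1$
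$$e_r(R)=\sup_{\varphi}\ \frac{\frac{L^n}{n!}\int_0^\infty z^n\varphi(z)^r\,dz}{\sum_{k\ge 0}h(k)\,\varphi(k)^r},$$
where $\varphi$ runs over the non-zero convex functions $[0,\infty)\to[0,\infty)$ with bounded support. In particular
$$e_1(R)=\sup_{N\in\Z_{>0}}\ \frac{L^n\,N^{n+2}}{(n+2)!\,\sum_{k=0}^{N-1}(N-k)\,h(k)}.$$
\end{theorem}

Mumford's theorem constrains the singularities lying on a semistable variety. Theorem \ref{thm:intromain} is a second link between global and local stability, in which the variety is instead the exceptional divisor over the singularity. Its hypothesis is satisfied by smooth curves of large degree and, over $\mathbb C$, by rational homogeneous varieties and by abelian varieties (see Remark \ref{rmk:examples}).

As a first application we find that for homogeneous cones the bound on the multiplicity is the only obstruction to semistability.

\begin{theorem}[= Theorem \ref{thm:flag}]\label{thm:introflag}
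Let $L$ be an ample line bundle on a rational homogeneous variety $G/P$ of dimension $n\ge1$ in characteristic zero, and let $R$ be the associated cone. Then
$$e_1(R)=\max\Big\{1,\frac{L^n}{(n+2)!}\Big\}.$$
So $R$ is semistable if and only if its multiplicity is at most $(\dim R+1)!$.
\end{theorem}

\begin{center}
*
\end{center}

For $r\ge 2$ the variational problem in Theorem \ref{thm:intromain} is no longer linear, and the answers are of a quite different nature. We illustrate this with the simple elliptic singularity of degree $\delta$, that is, the cone over an elliptic curve polarized by a line bundle of degree $\delta$. Write $K(\rho)$ and $E(\rho)$ for the complete elliptic integrals of modulus $\rho$.

\begin{theorem}[= Theorem \ref{thm:transcendental}]\label{thm:introtrans}
Let $R$ be a simple elliptic singularity of degree $\delta\ge 7$. Then
$$e_2(R)=\frac{1+4\rho+\rho^2}{6\rho},$$
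where $\rho$ is the unique solution in $(0,1)$ of
$$\delta\Big(1+\rho-\frac{E(\rho)}{K(\rho)}\Big)=2(1+4\rho+\rho^2).$$
This number is transcendental. Thus $R[[T_1,T_2]]$ is a normal local ring of dimension four whose Lech--Mumford constant is transcendental.
\end{theorem}

The flat multiplicities are non-increasing in $r$, and Ma--Smirnov \cite{MaSmirnov} call $R$ \emph{lim-stable} if they tend to $1$. We can also decide when this weaker condition holds.

\begin{theorem}[= Theorem \ref{thm:limstable}]\label{thm:introlim}
A simple elliptic singularity of degree $\delta$ is lim-stable if and only if it is semistable, which happens if and only if $\delta\le 6$.
\end{theorem}

\noindent{\bf Comparison with other work: } Semistable surface singularities were first investigated by Mumford \cite[\S3]{Mumford} and Shah \cite{Shah}. The work closest to ours is that of Ma--Smirnov \cite{MaSmirnov}, who develop the general theory of the Lech--Mumford constant, relate it to log canonical singularities, and give many semistable and unstable examples. Lower bounds for flat multiplicities in terms of Hilbert functions appear in \cite{Mumford,MaSmirnov}, and the easy half of Theorem \ref{thm:intromain} (Proposition \ref{prop:lower}) is an extension of these. The new point is the matching upper bound. As far as we are aware, all values of the Lech--Mumford constant computed so far have been rational. The case $\delta\le3$ of Theorem \ref{thm:introlim} covers the simple elliptic hypersurface singularities, whose semistability is left open in \cite{MaSmirnov} (see Conjecture 7.5.2 there). A different problem, in which one considers only ideals of large colength, is studied by Huneke--Ma--Quy--Smirnov \cite{HMQS} and Chen--Liu \cite{ChenLiu}.

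Our tools are the convex bodies of Okounkov \cite{Okounkov}, Lazarsfeld--Musta\c t\u a \cite{LM} and Kaveh--Khovanskii \cite{KK}. The interpretation of a multiplicity as a covolume is taken from \cite{KK2}, and the description of the weight of a filtration by a convex function on the Okounkov body is due to Boucksom--Chen \cite{BC} and Witt Nystr\"om \cite{WN}. Comparisons between the integral of a convex function and its sum over lattice points are familiar from the stability theory of toric varieties \cite{DonaldsonToric}.\\

\noindent{\bf Main ideas in the proofs: } It is enough to consider homogeneous ideals $I$ on the product of the cone with $\mathbb A^r$. The multiplicity of $I$ is controlled by the volume of the complement of a convex region, and we slice this complement according to the degree $z$ in $R$. After normalization the slice has volume $\varphi(z)^r$. The Minkowski inequality for multiplicities, which is a local form of the Hodge index theorem, shows that $\varphi$ is convex.

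When $z$ is an integer $k$, the degree $k$ part of $I$ gives filtrations of $H^0(X,L^{\otimes k})$, and the volume of the slice is bounded by their Chow weights. Chow semistability then says that the colength of $I$ in degree $k$ is at least $h(k)\varphi(k)^r$. So the geometry of $X$ drops out, and what remains is a problem about convex functions of one variable.

For $r=1$ this problem is linear, and Theorem \ref{thm:introflag} follows from the Weyl dimension formula. For $r=2$ it is an eigenvalue problem for an infinite tridiagonal matrix. In the simple elliptic case the top eigenvector is a sequence of periods of an auxiliary elliptic curve, and transcendence comes from a theorem of Schneider.\\

\noindent{\bf Organization: } In \S\ref{sec:prelim} we fix notation and recall what we need about Chow semistability and convex bodies. The main result is stated and proved in \S\ref{sec:main}. It is applied to homogeneous varieties in \S\ref{sec:flag} and to simple elliptic singularities in \S\ref{sec:elliptic}. We end in \S\ref{sec:questions} with some cases that our method does not reach.

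\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We work over an algebraically closed field, of any characteristic unless stated otherwise. Varieties are integral and $\N$ contains $0$. Throughout, $X$ is a projective variety of dimension $n\ge1$ and $L$ is an ample line bundle on $X$ of degree $V:=L^n$. We set
$$R_k:=H^0(X,L^{\otimes k}),\qquad h(k):=\dim R_k,\qquad R:=\bigoplus_{k\ge0}R_k,\qquad d:=\dim R=n+1.$$
Local invariants of $R$ always refer to its localization at the homogeneous maximal ideal. We write $x_+:=\max\{x,0\}$, and $|t|$ for the sum of the coordinates of $t\in\R^r_{\ge0}$.

\subsection{Flat multiplicities}
We will use that
\begin{equation}\label{eq:monotone}
e_0(R)\ge e_1(R)\ge e_2(R)\ge\cdots\ge1
\end{equation}
(see \cite[\S3]{Mumford} or \cite{MaSmirnov}). Fix $r\ge1$ and let $A:=R[T_1,\ldots,T_r]$. This is a finitely generated domain graded by $\N\times\N^r$, with homogeneous maximal ideal $\mathfrak M$. Since colengths and multiplicities are unchanged by completion,
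$$e_r(R)=\sup_I\frac{e(I)}{(d+r)!\,\ell(A/I)}$$
where $I$ runs over the $\mathfrak M$-primary ideals of $A$.

\begin{lemma}\label{lem:homogeneous}
This supremum may be taken over the $\N\times\N^r$-homogeneous ideals.
\end{lemma}
\begin{proof}
Order $\N\times\N^r$ by total degree, breaking ties lexicographically. Let $\ini(I)$ be the span of the lowest homogeneous components of the non-zero elements of $I$. It is a homogeneous ideal with the same colength as $I$. As $A$ is a domain we have $\ini(I)^m\subset\ini(I^m)$ for all $m$, and so $e(I)\le e(\ini(I))$.
\end{proof}

\subsection{Chow semistability}\label{sec:chow}
Suppose $L^{\otimes k}$ is very ample. Let $s_1,\ldots,s_{h(k)}$ be a basis of $R_k$ and give $s_i$ a weight $\tau_i\in\N$. For $m\gg0$ the monomials of degree $m$ in the $s_i$ span $R_{mk}$. Let $F_aR_{mk}$ be the span of those of weight at most $a$, and set
$$W(m):=\sum_{a\ge0}\codim F_aR_{mk},$$
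which is the least total weight of a monomial basis of $R_{mk}$. The only property of Chow semistability we need is the following numerical criterion.

\begin{theorem}[{Mumford \cite[Theorem 2.9, Proposition 2.11]{Mumford}}]\label{thm:mumford}
The embedding of $X$ by $|L^{\otimes k}|$ is Chow semistable if and only if for all such bases and weights
\begin{equation}\label{eq:chow}
\lim_{m\to\infty}\frac{W(m)}{m\,h(mk)}\le\frac1{h(k)}\sum_i\tau_i.
\end{equation}
\end{theorem}

\begin{definition}
We say $(X,L)$ is \emph{Chow semistable at level $k$} if $L^{\otimes k}$ is very ample and the corresponding embedding is Chow semistable.
\end{definition}

\begin{remark}\label{rmk:examples}
The following are Chow semistable at every level $k\ge1$.
\begin{enumerate}[(1)]
\item A smooth curve of genus $g\ge1$ with $\deg L\ge2g+1$ \cite[Theorem 4.15]{Mumford}.
\item In characteristic zero, a rational homogeneous variety with $L$ ample, or an abelian variety with $L$ very ample \cite[\S5]{Kempf}.
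\item A complex manifold with a constant scalar curvature K\"ahler metric in $c_1(L)$ and with discrete group of polarized automorphisms, once $L$ is replaced by a large power \cite{Donaldson}.
\end{enumerate}
\end{remark}

\subsection{Okounkov bodies}\label{sec:okounkov}
Fix a smooth point of $X$ and local parameters there. Taking the lexicographically lowest term of the Taylor expansion assigns to each non-zero $f\in R_k$ a vector $\nu(f)\in\N^n$. For a subspace $U\subset R_k$ write $\nu(U)$ for the set of values of $\nu$ on $U\setminus\{0\}$. Then
\begin{equation}\label{eq:leaves}
\nu(ff')=\nu(f)+\nu(f')\quad\text{ and }\quad\#\nu(U)=\dim U.
\end{equation}
The semigroup $S:=\{(k,v):v\in\nu(R_k)\}$ generates the group $\Z^{1+n}$. The closed convex cone it spans is
$$C=\{(z,zy):z\ge0,\ y\in\Delta\},$$
where the Okounkov body $\Delta\subset\R^n$ is a convex body of volume $V/n!$ \cite[\S\S1--2]{LM}.

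\begin{theorem}[{Kaveh--Khovanskii \cite[Theorem 1.6]{KK}}]\label{thm:approx}
Let $\Sigma\subset\Z^q$ be a semigroup that generates $\Z^q$ as a group. Let $C'$ be a closed strongly convex cone such that $C'\setminus\{0\}$ lies in the interior of the closed convex cone spanned by $\Sigma$. Then all but finitely many points of $C'\cap\Z^q$ belong to $\Sigma$.
\end{theorem}

Applied to $S$, this shows that if $g$ is bounded on $\Delta$ and continuous on its interior then
\begin{equation}\label{eq:equidistribution}
\lim_{k\to\infty}\frac1{h(k)}\sum_{v\in\nu(R_k)}g(v/k)=\frac1{\vol\Delta}\int_\Delta g(y)\,dy.
\end{equation}

\subsection{The Minkowski inequality for covolumes}
By a \emph{convex region} we mean a closed convex set $P\subset\R^r_{\ge0}$ whose complement in $\R^r_{\ge0}$ is bounded. The volume of this complement is denoted by $\covol(P)$.

\begin{theorem}[\cite{KT,KK2}]\label{thm:covol}
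For convex regions $P,P'$ and $0\le s\le1$,
$$\covol\big((1-s)P+sP'\big)^{1/r}\le(1-s)\covol(P)^{1/r}+s\covol(P')^{1/r}.$$
\end{theorem}

This is the convex counterpart of the Minkowski inequality for multiplicities of Teissier \cite{Teissier} and Rees--Sharp \cite{ReesSharp}.

\subsection{Elementary properties of convex functions}
Let $\Phi$ be the set of non-zero convex functions $\varphi:[0,\infty)\to[0,\infty)$ with bounded support. Any such function is non-increasing, so $\varphi(0)>0$. For $\varphi\in\Phi$ and $r\ge1$ set
$$\cQ_r(\varphi):=\frac{\frac{V}{n!}\int_0^\infty z^n\varphi(z)^r\,dz}{\sum_{k\ge0}h(k)\varphi(k)^r},$$
and for $k\in\N$ set
\begin{equation}\label{eq:wk}
w_k:=\frac V{n!}\int_{-1}^1(k+u)_+^n\,(1-|u|)\,du.
\end{equation}
Observe that $w_0=V/(n+2)!$.

\begin{lemma}\label{lem:interpolation}
Let $\varphi\in\Phi$, and let $\tilde\varphi$ be the function that agrees with $\varphi$ on $\N$ and is affine on each interval $[k,k+1]$. Then
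\begin{enumerate}[(i)]
\item $\tilde\varphi\in\Phi$ and $\tilde\varphi\ge\varphi$, so $\cQ_r(\tilde\varphi)\ge\cQ_r(\varphi)$.
\item $\tilde\varphi$ is a finite non-negative combination of the functions $(N-z)_+$ for $N\in\Z_{>0}$.
\item $\frac V{n!}\int_0^\infty z^n\tilde\varphi(z)\,dz=\sum_{k\ge0}w_k\varphi(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is immediate from convexity. In (ii) the coefficient of $(N-z)_+$ is $\varphi(N-1)-2\varphi(N)+\varphi(N+1)\ge0$. For (iii) write $\tilde\varphi(z)=\sum_k\varphi(k)(1-|z-k|)_+$ and integrate.
\end{proof}

\section{The flat multiplicities of a cone}\label{sec:main}

\subsection{Statement}

\begin{theorem}\label{thm:main}
Suppose $(X,L)$ is Chow semistable at every level $k\ge1$. Then for all $r\ge1$
\begin{equation}\label{eq:main}
e_r(R)=\sup_{\varphi\in\Phi}\cQ_r(\varphi).
\end{equation}
In particular
\begin{equation}\label{eq:main1}
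e_1(R)=\sup_{N\in\Z_{>0}}\frac{VN^{n+2}}{(n+2)!\sum_{k=0}^{N-1}(N-k)h(k)}.
\end{equation}
\end{theorem}

\subsection{Setup for the proof}\label{sec:setup}
For the moment we assume only that $L$ is ample. Let $I\subset A$ be a homogeneous $\mathfrak M$-primary ideal. For $m\ge1$, $k\in\N$ and $j\in\N^r$ write
$$(I^m)_{k,j}:=\{f\in R_k:fT^j\in I^m\},\qquad \ell_k:=\sum_{j\in\N^r}\codim I_{k,j},$$
so that $\ell(A/I)=\sum_k\ell_k$. Since $A$ is finitely generated and $I$ contains a power of $\mathfrak M$, there is a constant $D>0$ such that
\begin{equation}\label{eq:D}
(I^m)_{k,j}=R_k\quad\text{ whenever }k+|j|\ge Dm.
\end{equation}
Consider the semigroup
$$\Sigma:=\{(m,k,v,j):m\ge1,\ v\in\nu((I^m)_{k,j})\}\subset\Z^{1+d+r},$$
and let $\Gamma\subset C\times\R^r_{\ge0}$ be the closure of the set of points $\frac1m(k,v,j)$ with $(m,k,v,j)\in\Sigma$. Then $\Gamma$ is convex. As each $I^m$ is an ideal we have
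\begin{equation}\label{eq:upward}
\Gamma+(C\times\R^r_{\ge0})\subset\Gamma,
\end{equation}
and by \eqref{eq:D} the set $\Gamma$ contains every point $(z,v,t)\in C\times\R^r_{\ge0}$ with $z+|t|\ge D$. So for each $p\in C$ the fibre $\Gamma_p:=\{t:(p,t)\in\Gamma\}$ is a convex region.

\begin{definition}
Set $G(p):=\covol(\Gamma_p)$ for $p\in C$, and define
$$\varphi_I(z):=\left(\frac1{\vol\Delta}\int_\Delta G(z,zy)\,dy\right)^{1/r}\text{ for }z\ge0.$$
\end{definition}

If $v\in\nu(I_{k,j})$ then by \eqref{eq:upward} the unit cube $j+[0,1]^r$ lies in $\Gamma_{(k,v)}$. Thus $G(k,v)$ is at most the number of $j$ for which $v\notin\nu(I_{k,j})$, and \eqref{eq:leaves} gives
\begin{equation}\label{eq:latticebound}
\sum_{v\in\nu(R_k)}G(k,v)\le\ell_k\quad\text{ for all }k\ge0.
\end{equation}
In particular, since $h(0)=1$,
\begin{equation}\label{eq:levelzero}
h(0)\varphi_I(0)^r=G(0,0)\le\ell_0.
\end{equation}

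We divide the proof into four propositions, which are proved in the subsections that follow. Only the third involves stability.

\begin{proposition}\label{prop:multiplicity}
We have
$$\frac{e(I)}{(d+r)!}\le\frac V{n!}\int_0^\infty z^n\varphi_I(z)^r\,dz.$$
\end{proposition}

\begin{proposition}\label{prop:convex}
The function $\varphi_I$ belongs to $\Phi$.
\end{proposition}

\begin{proposition}\label{prop:level}
If $(X,L)$ is Chow semistable at level $k$ then $h(k)\varphi_I(k)^r\le\ell_k$.
\end{proposition}

\begin{proposition}\label{prop:lower}
For all $\varphi\in\Phi$ we have $e_r(R)\ge\cQ_r(\varphi)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I$ be homogeneous and $\mathfrak M$-primary. By \eqref{eq:levelzero} and Proposition \ref{prop:level} we have $\ell(A/I)\ge\sum_kh(k)\varphi_I(k)^r$. So by Propositions \ref{prop:multiplicity} and \ref{prop:convex},
$$\frac{e(I)}{(d+r)!\,\ell(A/I)}\le\cQ_r(\varphi_I).$$
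Together with Lemma \ref{lem:homogeneous} and Proposition \ref{prop:lower} this proves \eqref{eq:main}.

When $r=1$ the numerator and denominator of $\cQ_1(\varphi)$ are linear in $\varphi$. Hence by Lemma \ref{lem:interpolation}(i,ii) the supremum can be taken over the functions $(N-z)_+$, which gives \eqref{eq:main1}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:multiplicity}}
Let $\Omega$ be the compact convex set of points $(z,v,t)\in C\times\R^r_{\ge0}$ with $z+|t|\le D$. By \eqref{eq:leaves}, the length $\ell(A/I^m)$ is the number of $(k,v,j)\in S\times\N^r$ such that $(m,k,v,j)\notin\Sigma$. By \eqref{eq:D} all of these points lie in $m\Omega$.

The semigroup $\Sigma$ contains an element with $m=1$ and is stable under adding elements of $\{0\}\times S\times\N^r$. Hence it generates $\Z^{1+d+r}$. Let $B$ be a compact convex subset of the interior of $\Gamma$. Theorem \ref{thm:approx}, applied to the cone over $\{1\}\times B$, shows that for $m\gg0$ every lattice point of $\{m\}\times mB$ lies in $\Sigma$. Therefore
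$$\frac{e(I)}{(d+r)!}=\lim_{m\to\infty}\frac{\ell(A/I^m)}{m^{d+r}}\le\vol(\Omega\setminus B).$$
Letting $B$ exhaust the interior of $\Gamma$ gives
$$\frac{e(I)}{(d+r)!}\le\vol(\Omega\setminus\Gamma)=\int_CG(p)\,dp=\int_0^\infty z^n\int_\Delta G(z,zy)\,dy\,dz,$$
and it remains only to recall that $\vol\Delta=V/n!$. \qed

\subsection{Proof of Proposition \ref{prop:convex}}
For $p,p'\in C$ and $0\le s\le 1$, convexity of $\Gamma$ gives
$$\Gamma_{(1-s)p+sp'}\supset(1-s)\Gamma_p+s\Gamma_{p'}.$$
So by Theorem \ref{thm:covol} the function $G^{1/r}$ is convex on $C$. In particular, for each $y\in\Delta$ the non-negative function $z\mapsto G(z,zy)^{1/r}$ is convex. Now $\varphi_I(z)$ is the $L^r$-norm in $y$ of this function, so $\varphi_I$ is convex by the triangle inequality in $L^r$. It vanishes for $z\ge D$, and it is not identically zero by Proposition \ref{prop:multiplicity} since $e(I)>0$. \qed

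\subsection{Proof of Proposition \ref{prop:level}}
For $j'\in\N^{r-1}$ and $y\in\Delta$ define
$$g_{j'}(y):=\min\{a\in\R_{\ge0}:(a,j')\in\Gamma_{(k,ky)}\}.$$
(When $r=1$ there is just one such $j'$, the empty one.) Each $g_{j'}$ is convex and bounded by $D$, and it vanishes when $|j'|\ge D$. Dividing $\R^{r-1}_{\ge0}$ into unit cubes and using \eqref{eq:upward},
\begin{equation}\label{eq:columns}
G(k,ky)\le\sum_{j'}g_{j'}(y).
\end{equation}

Now fix $j'$. The subspaces $U_a:=I_{k,(a,j')}$ for $a\in\N$ form an increasing and exhaustive filtration of $R_k$. Choose a basis $s_i$ of $R_k$ adapted to it, and give $s_i$ the weight $\tau_i:=\min\{a:s_i\in U_a\}$. Then
\begin{equation}\label{eq:sumtau}
\sum_i\tau_i=\sum_{a\ge0}\codim I_{k,(a,j')}.
\end{equation}
Since $s_iT^{(\tau_i,j')}\in I$ we have, in the notation of \S\ref{sec:chow},
$$F_aR_{mk}\subset(I^m)_{mk,(a,mj')}.$$
Let $m\gg0$. For $v\in\nu(R_{mk})$ let $a(v)$ be the least $a$ such that $v\in\nu(F_aR_{mk})$. The above inclusion says that $(m,mk,v,(a(v),mj'))\in\Sigma$, and so
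$$g_{j'}\Big(\frac v{mk}\Big)\le\frac{a(v)}m.$$
On the other hand \eqref{eq:leaves} implies $\sum_va(v)=W(m)$. Thus
\begin{align*}
\frac1{\vol\Delta}\int_\Delta g_{j'}(y)\,dy&=\lim_{m\to\infty}\frac1{h(mk)}\sum_{v\in\nu(R_{mk})}g_{j'}\Big(\frac v{mk}\Big)\tag{by \eqref{eq:equidistribution}}\\
&\le\lim_{m\to\infty}\frac{W(m)}{m\,h(mk)}\\
&\le\frac1{h(k)}\sum_{a\ge0}\codim I_{k,(a,j')}.\tag{by \eqref{eq:chow} and \eqref{eq:sumtau}}
\end{align*}
Summing over $j'$ and using \eqref{eq:columns} gives $\varphi_I(k)^r\le\ell_k/h(k)$. \qed

\subsection{Proof of Proposition \ref{prop:lower}}
For $M>0$ let $J_M\subset A$ be the span of all $R_kT^j$ with $|j|\ge M\varphi(k)$. Since $\varphi$ is non-increasing, has bounded support and has $\varphi(0)>0$, this is an $\mathfrak M$-primary ideal.

The number of $j\in\N^r$ with $|j|<x$ is at least $x^r/r!$, and is asymptotic to this as $x\to\infty$. Hence
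\begin{equation}\label{eq:lowerlength}
\ell(A/J_M)=\frac{M^r}{r!}\Big(\sum_kh(k)\varphi(k)^r+o(1)\Big)\quad\text{ as }M\to\infty.
\end{equation}
By convexity of $\varphi$, the power $J_M^m$ is contained in the span of those $R_kT^j$ with $|j|\ge mM\varphi(k/m)$. Thus
$$\ell(A/J_M^m)\ge\frac{(mM)^r}{r!}\sum_kh(k)\varphi(k/m)^r.$$
Recall that $h(k)=Vk^n/n!+O(k^{n-1})$. So on dividing by $m^{d+r}$ and letting $m\to\infty$ we get
$$\frac{e(J_M)}{(d+r)!}\ge\frac{M^r}{r!}\cdot\frac V{n!}\int_0^\infty z^n\varphi(z)^r\,dz.$$
Comparing with \eqref{eq:lowerlength} and letting $M\to\infty$ completes the proof. \qed

\section{An application to cones over homogeneous varieties}\label{sec:flag}

We first record a convenient way to evaluate $e_1(R)$.

\begin{corollary}\label{cor:criterion}
Suppose $(X,L)$ is Chow semistable at every level, and set $\lambda:=\max\{1,V/(n+2)!\}$. If $w_k\le\lambda h(k)$ for all $k\ge1$ then $e_1(R)=\lambda$.
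\end{corollary}
\begin{proof}
Taking $N=1$ in \eqref{eq:main1} and using \eqref{eq:monotone} gives $e_1(R)\ge\lambda$. Conversely, the inequality $w_k\le\lambda h(k)$ also holds for $k=0$. So Lemma \ref{lem:interpolation}(i,iii) gives $\cQ_1(\varphi)\le\lambda$ for all $\varphi\in\Phi$.
\end{proof}

\begin{theorem}\label{thm:flag}
Let $X=G/P$ be a rational homogeneous variety in characteristic zero and let $L$ be ample. Then
$$e_1(R)=\max\Big\{1,\frac V{(n+2)!}\Big\}.$$
In particular $R$ is semistable if and only if $e(R)\le(d+1)!$.
\end{theorem}
\begin{proof}
By Remark \ref{rmk:examples}(2) the pair $(X,L)$ is Chow semistable at every level. The Borel--Weil theorem and the Weyl dimension formula give
$$h(k)=\prod_{i=1}^n(1+ka_i)\quad\text{ for }k\ge0,$$
where there is one number $a_i>0$ for each root of the unipotent radical of $P$. Set $b:=(V/n!)^{1/n}$. Comparing leading coefficients shows that $b$ is the geometric mean of the $a_i$. Since the geometric mean is superadditive,
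\begin{equation}\label{eq:weyl}
h(k)\ge(1+kb)^n.
\end{equation}

On the other hand $(1-|u|)\,du$ is a probability measure on $[-1,1]$, for which the function $u_+$ has $L^n$-norm $((n+1)(n+2))^{-1/n}$. As $(k+u)_+\le k+u_+$, the triangle inequality applied to \eqref{eq:wk} gives
$$w_k^{1/n}\le kb+\Big(\frac V{(n+2)!}\Big)^{1/n}\le\lambda^{1/n}(kb+1),$$
where $\lambda=\max\{1,V/(n+2)!\}$. With \eqref{eq:weyl} this says $w_k\le\lambda h(k)$, so Corollary \ref{cor:criterion} applies. The last statement follows because $R$ is generated in degree one, and so $e(R)=V$.
\end{proof}

\begin{example}
The cone over the $m$-th Veronese embedding of $\P^n$ is semistable if and only if $m^n\le(n+2)!$. The Pl\"ucker cone over any Grassmannian is semistable, since its degree counts standard tableaux with $n$ boxes and so is at most $n!$. The anticanonical cone over a full flag variety of dimension $n$ has $V=2^nn!$, and so is semistable if and only if $n\le5$.
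\end{example}

\begin{example}\label{ex:curves}
Corollary \ref{cor:criterion} also applies to curves, in any characteristic. If $X$ is a smooth curve of genus $g\ge1$ and $\deg L=\delta$ then
\begin{equation}\label{eq:wcurve}
w_0=\delta/6\quad\text{ and }\quad w_k=\delta k\ \text{ for }k\ge1.
\end{equation}
When $\delta\ge2g+1$ we have $h(k)=\delta k+1-g$ for $k\ge1$. So Remark \ref{rmk:examples}(1) gives $e_1(R)=\delta/6$ whenever $\delta\ge\max\{2g+1,g+5\}$.
\end{example}

\section{Simple elliptic singularities}\label{sec:elliptic}

In this section $X$ is an elliptic curve and $L$ has degree $\delta\ge1$. We refer to $R$ as a \emph{simple elliptic singularity of degree $\delta$}; over $\mathbb C$ this agrees with the usual definition \cite{Saito}. Here $h(0)=1$ and $h(k)=\delta k$ for $k\ge1$, so
$$\cQ_r(\varphi)=\frac{\delta\int_0^\infty z\varphi(z)^r\,dz}{\varphi(0)^r+\delta\sum_{k\ge1}k\varphi(k)^r}.$$
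By Remark \ref{rmk:examples}(1), the pair $(X,L)$ is Chow semistable at level $k$ whenever $k\delta\ge3$.

\subsection{The second flat multiplicity}
For $0<\rho<1$ let
$$K(\rho)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-\rho^2\sin^2\theta}}\quad\text{ and }\quad E(\rho)=\int_0^{\pi/2}\sqrt{1-\rho^2\sin^2\theta}\,d\theta.$$

\begin{theorem}[Schneider \cite{Schneider}]\label{thm:schneider}
If $\rho\in(0,1)$ is algebraic then $E(\rho)/K(\rho)$ is transcendental.
\end{theorem}

This is the Legendre form of the statement that a non-zero period of an elliptic curve over $\overline{\mathbb Q}$ and the corresponding quasi-period are linearly independent over $\overline{\mathbb Q}$.

\begin{lemma}\label{lem:periods}
Fix $0<\rho<1$, let $P(u):=u(\rho-u)(\rho^{-1}-u)$ and set
$$q_k:=\int_0^\rho\frac{u^k\,du}{\sqrt{P(u)}}\quad\text{ for }k\in\N.$$
Then
\begin{enumerate}[(a)]
\item The sequence $q_k$ is positive and convex, and $q_k\le\rho^kq_0$.
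\item $(2k+1)q_{k+1}+(2k-1)q_{k-1}=2k(\rho+\rho^{-1})q_k$ for all $k\ge1$.
\item $\rho\,q_1/q_0=1-E(\rho)/K(\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (a) holds because for $0<u<\rho$ the sequence $u^k$ is positive, convex and bounded by $\rho^k$. For (b) we compute
$$2\frac d{du}\Big(u^{k-1}\sqrt{P(u)}\Big)=\frac{(2k+1)u^{k+1}-2k(\rho+\rho^{-1})u^k+(2k-1)u^{k-1}}{\sqrt{P(u)}},$$
and observe that $u^{k-1}\sqrt{P(u)}$ vanishes at $0$ and at $\rho$. Finally, substituting $u=\rho\sin^2\theta$ gives
$$q_k=2\sqrt\rho\int_0^{\pi/2}\frac{(\rho\sin^2\theta)^k\,d\theta}{\sqrt{1-\rho^2\sin^2\theta}}.$$
So $q_0=2\sqrt\rho\,K(\rho)$ and $\rho q_1=2\sqrt\rho\,(K(\rho)-E(\rho))$, which is (c).
\end{proof}

\begin{theorem}\label{thm:transcendental}
Suppose $\delta\ge7$. Then the equation
\begin{equation}\label{eq:rho}
\delta\Big(1+\rho-\frac{E(\rho)}{K(\rho)}\Big)=2(1+4\rho+\rho^2)
\end{equation}
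has a unique solution $\rho\in(0,1)$. Moreover
$$e_2(R)=\frac{1+4\rho+\rho^2}{6\rho},$$
and this number is transcendental.
\end{theorem}
\begin{proof}
The ratio $E/K$ tends to $1$ as $\rho\to0$ and to $0$ as $\rho\to1$. So the left hand side of \eqref{eq:rho} minus the right hand side tends to $-2$ and to $2\delta-12>0$ respectively, and a solution exists. Let $\rho$ be any solution and set $\lambda:=(1+4\rho+\rho^2)/(6\rho)$. We will show that $e_2(R)=\lambda$. As $\lambda$ is strictly decreasing in $\rho\in(0,1)$, this also proves uniqueness.

By Lemma \ref{lem:periods}(b,c) and \eqref{eq:rho} we have
\begin{equation}\label{eq:eigen}
\delta\Big(1+\frac{q_1}{q_0}\Big)=12\lambda\quad\text{ and }\quad 8k+\frac{(2k+1)q_{k+1}+(2k-1)q_{k-1}}{q_k}=12\lambda k\ \text{ for }k\ge1.
\end{equation}
Let $\varphi$ be affine on each interval $[k,k+1]$, with values $\varphi_k:=\varphi(k)$ that decay exponentially. Integrating over each interval gives
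$$12\int_0^\infty z\varphi(z)^2\,dz=\varphi_0^2+\sum_{k\ge1}8k\varphi_k^2+\sum_{k\ge0}(2k+1)\,2\varphi_k\varphi_{k+1}.$$
As in the Schur test, we estimate the mixed terms by
\begin{equation}\label{eq:schur}
2\varphi_k\varphi_{k+1}\le\frac{q_{k+1}}{q_k}\varphi_k^2+\frac{q_k}{q_{k+1}}\varphi_{k+1}^2.
\end{equation}
Collecting the coefficient of each $\varphi_k^2$ and using \eqref{eq:eigen} yields
\begin{equation}\label{eq:rayleigh}
\delta\int_0^\infty z\varphi(z)^2\,dz\le\lambda\Big(\varphi_0^2+\delta\sum_{k\ge1}k\varphi_k^2\Big).
\end{equation}
So $e_2(R)\le\lambda$ by Theorem \ref{thm:main} and Lemma \ref{lem:interpolation}(i).

Now let $q$ be the function that is affine on each $[k,k+1]$ and has $q(k)=q_k$. For $\varphi=q$ equality holds in \eqref{eq:schur}, and hence in \eqref{eq:rayleigh}. By Lemma \ref{lem:periods}(a) the function $(q-\epsilon)_+$ belongs to $\Phi$ for small $\epsilon>0$, and by monotone convergence $\cQ_2((q-\epsilon)_+)\to\lambda$ as $\epsilon\to0$. Thus $e_2(R)=\lambda$.

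Finally suppose $\lambda$ were algebraic. Then so would be $\rho$, and by \eqref{eq:rho} so would be $E(\rho)/K(\rho)$. This contradicts Theorem \ref{thm:schneider}.
\end{proof}

\subsection{Lim-stability}

\begin{theorem}\label{thm:limstable}
We have $e_1(R)=\max\{1,\delta/6\}$. If $\delta\le6$ then $e_r(R)=1$ for all $r\ge1$, and if $\delta\ge7$ then $\lim_{r\to\infty}e_r(R)>1$.
\end{theorem}
\begin{proof}
For $\delta\ge3$ the formula for $e_1(R)$ follows from Corollary \ref{cor:criterion} and \eqref{eq:wcurve}.

Suppose next that $\delta\le2$. Choose $x\in X$ with $L\simeq\mathcal O_X(\delta x)$, and take $\nu$ to be the order of vanishing at $x$, so $\Delta=[0,\delta]$. Let $r=1$ and let $I$ be as in \S\ref{sec:setup}. By Propositions \ref{prop:multiplicity} and \ref{prop:convex}, Lemma \ref{lem:interpolation} and \eqref{eq:levelzero},
\begin{equation}\label{eq:smalldegree}
\frac{e(I)}6\le\frac\delta6\ell_0+\sum_{k\ge1}\delta k\,\varphi_I(k).
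\end{equation}
If $\delta k\ge3$ then $\delta k\,\varphi_I(k)\le\ell_k$ by Proposition \ref{prop:level}. For the other terms, observe that $\varphi_I(k)$ is the mean of the convex function $G(k,\cdot)$ over $[0,\delta k]$, so
$$\varphi_I(k)\le\tfrac12\big(G(k,0)+G(k,\delta k)\big).$$
If $\delta k=2$ then $\nu(R_k)=\{0,2\}$, and \eqref{eq:latticebound} again gives $\delta k\,\varphi_I(k)\le\ell_k$. If $\delta=k=1$ then $\nu(R_1)=\{1\}$, so $G(1,1)\le\ell_1$, while $G(1,0)\le G(0,0)\le\ell_0$ by \eqref{eq:upward}. Hence in this case $\varphi_I(1)\le(\ell_0+\ell_1)/2$. Substituting these bounds into \eqref{eq:smalldegree}, the coefficient of $\ell_0$ is at most $2/3$ and that of every other $\ell_k$ is at most $1$. So $e(I)\le6\,\ell(A/I)$, and $e_1(R)=1$ by Lemma \ref{lem:homogeneous}. The statement for $\delta\le6$ now follows from \eqref{eq:monotone}.

Finally suppose $\delta\ge7$. For $p,\epsilon\in(0,1)$ let $a:[0,\infty)\to(0,1]$ be the function such that $\log a$ is affine on each $[k,k+1]$ and
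$$a(k)=(k+1)^{-p}e^{-\epsilon k}\quad\text{ for }k\in\N.$$
Then $\log a$ is convex, and on $[k,k+1]$ it has slope $-s_k$ where $0<s_k\le\frac p{k+1}+\epsilon$. Let $\tilde a$ be the piecewise affine interpolation of the values $a(k)$. On $(k,k+1)$ we have $0\le a''\le s_k^2a(k)$. So $\tilde a\ge a$, and the integral of $\tilde a-a$ over this interval is at most $s_k^2a(k)/12$. Since $\int_0^\infty z\tilde a(z)\,dz=\frac16+\sum_kka(k)$, we obtain
$$\int_0^\infty za(z)\,dz\ge\frac16+\sum_{k\ge1}ka(k)-\eta,$$
where
$$\eta:=\frac1{12}\sum_{k\ge0}(k+1)s_k^2a(k)\le\frac{p^2}6\sum_{k\ge0}(k+1)^{-1-p}+\frac{\epsilon^2}6\sum_{k\ge0}(k+1)^{1-p}e^{-\epsilon k}.$$
The first term on the right is at most $p(1+p)/6$, and for fixed $p$ the second is $O(\epsilon^p)$. So by choosing first $p$ and then $\epsilon$ small we can arrange that $\eta<1/42$. Then $\delta(\frac16-\eta)>1$, and hence
$$\Lambda:=\frac{\delta\int_0^\infty za(z)\,dz}{1+\delta\sum_{k\ge1}ka(k)}>1.$$
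As $\log a$ is convex, so is $a^{1/r}$ for every $r\ge1$. Applying Proposition \ref{prop:lower} to $(a^{1/r}-c)_+$ and letting $c\to0$ gives $e_r(R)\ge\Lambda$ for all $r$.
\end{proof}

\begin{remark}
It is essential here to allow arbitrary log-convex functions $a$. The exponentials $a(z)=e^{-sz}$, which amount to evaluating the Hilbert series of $R$, give $\Lambda>1$ only when $\delta\ge13$.
\end{remark}

\section{Questions and extensions}\label{sec:questions}

\subsection{The case $r=0$}
The variable $T_1$ was used in Proposition \ref{prop:level} to produce a filtration of $R_k$. So our argument says nothing about $e_0(R)$ beyond the bound $e_0(R)\ge e_1(R)$. Theorem \ref{thm:flag} suggests the following.

\begin{question}
Is $e_0(R)=\max\{1,e(R)/d!\}$ for every cone over a rational homogeneous variety?
\end{question}

\subsection{Calabi--Yau cones}
Let $X$ be a complex manifold of dimension $n\ge2$ with numerically trivial canonical class. Riemann--Roch and \eqref{eq:wk} give
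$$h(k)-w_k=\frac{c_2(X)\cdot L^{n-2}-L^n}{12\,(n-2)!}\,k^{n-2}+O(k^{n-3}).$$
Proposition \ref{prop:lower} requires no stability hypothesis. Applying it to $(N-z)_+$ for large $N$, and using Lemma \ref{lem:interpolation}(iii), shows that if $R$ is semistable then $L^n\le c_2(X)\cdot L^{n-2}$. In particular cones over abelian varieties of dimension at least two are never semistable.

For a K3 surface the condition reads $L^2\le24$. In this case $h(k)=L^2k^2/2+2$ and $w_k=L^2k^2/2+L^2/12$ for $k\ge1$. So by Corollary \ref{cor:criterion} the condition is also sufficient, provided $(X,L)$ is Chow semistable at every level.

\begin{question}
Is the cone over every polarized K3 surface of degree at most $24$ semistable?
\end{question}

\subsection{Rationality}
The rings with transcendental Lech--Mumford constant given by Theorem \ref{thm:transcendental} have dimension four and are singular along a surface.

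\begin{question}
Can the Lech--Mumford constant be irrational for an isolated singularity, or for a ring of dimension at most three?
\end{question}

\begin{thebibliography}{99}

\bibitem{BC} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. \textbf{147} (2011), 1205--1229.

\bibitem{ChenLiu} H.-G. Chen and F. Liu, \emph{Asymptotic Lech bounds and Bertini flags}, arXiv:2610.17784.

\bibitem{Donaldson} S. K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. \textbf{59} (2001), 479--522.

\bibitem{DonaldsonToric} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem{HMQS} C. Huneke, L. Ma, P. H. Quy and I. Smirnov, \emph{Asymptotic Lech's inequality}, Adv. Math. \textbf{372} (2020), 107296.

\bibitem{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

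\bibitem{KK2} K. Kaveh and A. G. Khovanskii, \emph{Convex bodies and multiplicities of ideals}, Proc. Steklov Inst. Math. \textbf{286} (2014), 268--284.

\bibitem{Kempf} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem{KT} A. Khovanskii and V. Timorin, \emph{On the theory of coconvex bodies}, Discrete Comput. Geom. \textbf{52} (2014), 806--823.

\bibitem{LM} R. Lazarsfeld and M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem{Lech} C. Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem{MaSmirnov} L. Ma and I. Smirnov, \emph{Lech--Mumford constant and stability of local rings}, arXiv:2508.19893.

\bibitem{Mumford} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. (2) \textbf{23} (1977), 39--110.

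\bibitem{Okounkov} A. Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. \textbf{125} (1996), 405--411.

\bibitem{ReesSharp} D. Rees and R. Y. Sharp, \emph{On a theorem of B. Teissier on multiplicities of ideals in local rings}, J. London Math. Soc. (2) \textbf{18} (1978), 449--463.

\bibitem{Saito} K. Saito, \emph{Einfach-elliptische Singularit\"aten}, Invent. Math. \textbf{23} (1974), 289--325.

\bibitem{Schneider} Th. Schneider, \emph{Arithmetische Untersuchungen elliptischer Integrale}, Math. Ann. \textbf{113} (1937), 1--13.

\bibitem{Shah} J. Shah, \emph{Stability of two-dimensional local rings. I}, Invent. Math. \textbf{64} (1981), 297--343.

\bibitem{Teissier} B. Teissier, \emph{Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es}, appendix to a paper of D. Eisenbud and H. Levine, Ann. of Math. (2) \textbf{106} (1977), 38--44.

\bibitem{WN} D. Witt Nystr\"om, \emph{Test configurations and Okounkov bodies}, Compos. Math. \textbf{148} (2012), 1736--1756.

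\end{thebibliography}

\end{document}
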